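\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\RH}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\uu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\zz}{\bm z}
\newcommand{\f}{\bm f}
\newcommand{\g}{\bm g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Maximal regularity without comparable eigenvalues]{$L^p$ maximal regularity for vector-valued Schr\"odinger operators without comparable eigenvalues}
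\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $-\Delta_a+V$ on $\C^m$-valued functions, where $a\in L^2_{\rm loc}$ is a magnetic potential and $V$ is an accretive matrix-valued function. We assume that the $L^q$-mean of $|V\xi|$ on a cube is controlled by the length of the mean of $V\xi$, uniformly in the vector $\xi$. No symmetry, sign condition, smoothness or comparability of the eigenvalues is required. We prove the maximal inequality in $L^p(\R^d,\C^m)$ for $1<p\le q+\eps$, together with a weak type $(1,1)$ estimate. The inequality also holds in $L^1$ when $q\ge d/2$, and this threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the a priori estimate
\begin{equation}\label{eq:intro}
\|\Delta\uu\|_p+\|V\uu\|_p\le C\|\Delta\uu-V\uu\|_p,\qquad \uu\in C_c^\infty(\R^d,\C^m),
\end{equation}
for matrix potentials whose eigenvalues may have unrelated sizes. We prove it for $1<p\le q+\eps$ whenever $\re\langle V\xi,\xi\rangle\ge0$ and
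\begin{equation}\label{eq:introRH}
\bigg(\frac1{|Q|}\int_Q|V(x)\xi|^qdx\bigg)^{1/q}\le K\bigg|\frac1{|Q|}\int_QV(x)\xi\,dx\bigg|
\end{equation}
for all cubes $Q$ and all $\xi\in\C^m$. The endpoint $p=1$ is included if $q\ge d/2$. The Laplacian may be replaced by any magnetic Laplacian, and only small cubes matter if $\|\uu\|_p$ is added to the right-hand side of \eqref{eq:intro}. The precise statements are Theorems \ref{thm:main} and \ref{thm:apriori}. They imply that, for $p>1$ in this range, $\Delta-V$ is the generator of a contraction semigroup when it is given the domain
\[
\{\uu\in W^{2,p}(\R^d,\C^m):V\uu\in L^p(\R^d,\C^m)\}.
\]

For a positive scalar potential, \eqref{eq:introRH} defines the reverse H\"older class $B_q$, and \eqref{eq:intro} is due to Shen \cite{Shen} for $d\ge3$, $q\ge d/2$, and to Auscher and Ben Ali \cite{AB} in general. Addona, Leone, Lorenzi and Rhandi \cite[Theorem 6.5]{ALLR} extended it to real symmetric matrices with nonpositive off-diagonal entries, under the assumptions
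\begin{equation}\label{eq:comp}
|V|\le C\lambda_V,\qquad\lambda_V\in B_q,
\end{equation}
where $\lambda_V$ is the smallest eigenvalue. Together with Ouhabaz \cite[Theorem 1.2]{ALLOR}, they recently removed the sign condition and allowed a magnetic potential, still assuming symmetry and \eqref{eq:comp}. That is the result closest to ours. Condition \eqref{eq:comp} implies \eqref{eq:introRH}, so both theorems are special cases of ours for $p>1$. The new class is much larger: it contains every finite sum $\sum_kw_k(x)A_k$ with arbitrary $w_k\in B_q$ and arbitrary constant nonnegative Hermitian matrices $A_k$, see Example \ref{ex:sums}.

A second line of work relies on the smoothness of $V$. Kunze, Lorenzi, Maichine and Rhandi \cite{KLMR} identified the domain for $1<p<\infty$ when $V-1$ is accretive and $(\partial_jV)V^{-\alpha}$ is bounded for some $\alpha<1/2$. For the Laplacian, our theorem extends this to $\alpha=1$ and to $p=1$, see Example \ref{ex:lip}. We do not treat variable diffusion coefficients, which are allowed in \cite{KLMR} and, for matrices controlled by one scalar potential, in \cite{ALMR}.

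Davey and Isralowitz \cite{DI} studied fundamental matrices under a different matrix reverse H\"older condition, namely that $\langle V\xi,\xi\rangle\in B_q$ uniformly in $\xi$. Example \ref{ex:forms} shows that this condition does not imply \eqref{eq:intro} for any $p$. As for $p=1$, comparability of the eigenvalues suffices without any reverse H\"older assumption \cite{ALLR,ALLOR}, a fact which our theorem does not contain. Ouhabaz \cite[Section 5]{Ouh} notes that the $L^1$ inequality is not known for general nonnegative symmetric potentials. Examples \ref{ex:forms} and \ref{ex:L1} show that it is false, in the second case for a potential which satisfies \eqref{eq:introRH} for every $q<d/2$.

In particular, we cannot extrapolate from $L^1$ as in \cite{AB,ALLR}. Domination by a scalar operator is not enough either, since it controls only $\lambda_V|\uu|$. We argue instead by induction on $m$. On each cube we split off the directions in which the mean of $V$ is small, and show that the other components solve a smaller system of the same class. This gives a gain on every cube where no singular value of the mean is close to the inverse square of the side length, and these gains satisfy a Carleson condition.

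\subsection*{Organization of the paper}
The hypotheses are stated in Section \ref{sec:hyp}. Section \ref{sec:carl} contains the Carleson estimate, and Section \ref{sec:op} the construction of the resolvent. The induction is carried out in Section \ref{sec:loc}. The maximal inequalities follow in Section \ref{sec:Lp} and the description of the generator in Section \ref{sec:gen}. Section \ref{sec:ex} presents three classes of admissible potentials and two counterexamples.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, the operator norm of a matrix and the Lebesgue measure, and $\langle\xi,\eta\rangle=\sum_j\xi_j\overline{\eta_j}$. A matrix $A$ is accretive if $\re\langle A\xi,\xi\rangle\ge0$ for all $\xi$. Its singular values are $\sigma_1(A)\le\dots\le\sigma_m(A)$. Thus $\sigma_j(A)$ is the minimum of $|AP|$ over the orthogonal projections $P$ of rank $j$.

Cubes have sides parallel to the axes, and equations in a cube are understood in its interior. The side length of $Q$ is $\ell(Q)$, its concentric dilates are $tQ$, and $\DD(Q)$ is the family of its dyadic subcubes, $Q$ included. The mean of a scalar or matrix function $h$ over $Q$ is $h_Q=\av_Qh$, and $\sup$ means essential supremum. A positive function $w$ is in $B_q$ if $(\av_Qw^q)^{1/q}\le Cw_Q<\infty$ for all cubes. Finally, $M$ is the uncentered maximal operator over cubes, $\chi_E$ is the characteristic function of $E$, and $q'=q/(q-1)$.

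\section{Main assumptions}\label{sec:hyp}

The first assumption is in force throughout.

\begin{hyp}\label{hyp1}
The field $a$ belongs to $L^2_{\rm loc}(\R^d,\R^d)$, the potential $V$ belongs to $L^1_{\rm loc}(\R^d,\C^{m\times m})$, and $V(x)$ is accretive for almost every $x$.
\end{hyp}

We set $\lambda_V(x)=\min_{|\xi|=1}\re\langle V(x)\xi,\xi\rangle\ge0$. The second assumption reduces to \eqref{eq:introRH} when $\omega=0$.

\begin{hyp}\label{hyp2}
There exist $q\in(1,\infty)$, $K\ge1$ and $\omega\ge0$ such that
\[
(\av_Q|V\xi|^q)^{1/q}\le K(|V_Q\xi|+\omega|\xi|)
\]
for every $\xi\in\C^m$ and every cube $Q$ with $\omega\ell(Q)^2\le1$.
\end{hyp}

The induction needs a local form of this condition. Given a cube $Q$, we write $V\in\RH_q(Q,K)$ if $V$ satisfies Hypothesis \ref{hyp1}, $\lambda_V$ is bounded below on $\R^d$ by a positive constant, and
\begin{equation}\label{eq:RH}
(\av_R|V\xi|^q)^{1/q}\le K|V_R\xi|\qquad\text{for all cubes }R\subset3Q\text{ and all }\xi\in\C^m.
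\end{equation}
The lower bound on $\lambda_V$ will not enter the constants. Unless otherwise indicated, $c$ and $C$ denote positive constants depending only on $d,m,q,K$.

For an accretive matrix $A$ and $\mu\ge0$ we have
\begin{equation}\label{eq:shift}
|A\xi|^2+\mu^2|\xi|^2\le|(A+\mu)\xi|^2.
\end{equation}
Hence Hypotheses \ref{hyp1} and \ref{hyp2} imply that
\begin{equation}\label{eq:shiftRH}
V+\mu\in\RH_q(Q,2K+1)\qquad\text{if }\mu>0,\ \mu\ge\omega,\ \ell(Q)=(9\mu)^{-1/2}.
\end{equation}

\section{A Carleson type inequality}\label{sec:carl}

We first record how the means of $V$ change with the cube.

\begin{lemma}\label{lem:RH}
Let $V\in\RH_q(Q,K)$ and let $R\subset R'\subset3Q$ be cubes.
\begin{enumerate}[\rm(i)]
\item $(\av_R|VB|^q)^{1/q}\le mK|V_RB|$ for every $B\in\C^{m\times m}$.
\item $V\in\RH_r(Q,K')$ for some $r>q$ and $K'$ depending only on $d,q,K$.
\item There exists $\kappa=\kappa(d,q,K)>0$ such that, for all $\xi\in\C^m$,
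\[
c\Big(\frac{\ell(R)}{\ell(R')}\Big)^{\kappa}|V_{R'}\xi|\le|V_R\xi|\le K\Big(\frac{\ell(R')}{\ell(R)}\Big)^{d/q}|V_{R'}\xi|.
\]
The same inequalities hold between $\sigma_j(V_R)$ and $\sigma_j(V_{R'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:RH} to the columns of $B$. Next, let $h=|V\xi|$. On every cube $R\subset3Q$,
\[
|V_R\xi|\le h_R\le(\av_Rh^q)^{1/q}\le K|V_R\xi|\le Kh_R.
\]
So $h$ satisfies the scalar reverse H\"older inequality on all such cubes. Gehring's lemma \cite{Geh} gives $(\av_Rh^r)^{1/r}\le Ch_R$ on the same cubes, with $r>q$ and $C$ depending only on $d,q,K$. This proves (ii).

The upper bound in (iii) follows from H\"older's inequality. For the lower bound, let $\delta=(2K)^{-q'}$. If $|R'\setminus R|\le\delta|R'|$, then $\int_{R'\setminus R}h\le K\delta^{1/q'}\int_{R'}h$, and so $\int_{R'}h\le2\int_Rh$. In general, $R$ is joined to $R'$ by an increasing chain of cubes with at most $1+C\log(\ell(R')/\ell(R))$ steps of this kind, and the bound follows. The statement on singular values follows from their variational characterization.
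\end{proof}

For $V\in\RH_q(Q,K)$ and a cube $R$, define
\[
s_j(R)=\ell(R)^2\sigma_j(V_R)>0,\qquad b_V(R)=\sum_{j=1}^m\min\{s_j(R),s_j(R)^{-1}\}\le m.
\]

\begin{prop}\label{prop:carl}
Let $V\in\RH_q(Q,K)$. For every measurable $F\ge0$,
\begin{equation}\label{eq:carl}
\sum_{R\in\DD(Q)}b_V(R)|R|\inf_RF\le C\int_QF\,dx.
\end{equation}
Suppose in addition that, for some $\gamma\in[0,2)$ and $K_1>0$,
\begin{equation}\label{eq:growth}
|V_R\xi|\le K_1(\ell(R')/\ell(R))^\gamma|V_{R'}\xi|\qquad\text{for all cubes }R\subset R'\subset Q,\ \xi\in\C^m.
\end{equation}
Then, with a constant depending also on $\gamma$ and $K_1$,
\begin{equation}\label{eq:pointwise}
\sum_{R\in\DD(Q)}b_V(R)\chi_{7R}\le C.
\end{equation}
\end{prop}

\begin{proof}
For $1\le j\le m$ and $k\in\mathbb Z$, let $\mathcal F_{jk}$ be the family of all $R\in\DD(Q)$ with $2^k\le s_j(R)<2^{k+1}$. On this family the $j$-th term of $b_V(R)$ is at most $2^{1-|k|}$.

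Fix $R_1\in\mathcal F_{jk}$ and an orthogonal projection $P$ of rank $j$ with $|V_{R_1}P|=\sigma_j(V_{R_1})$. Put $h=|VP|$, so that $h_{R_1}\le mK\sigma_j(V_{R_1})$. If $R\in\mathcal F_{jk}$ lies $n$ generations below $R_1$, then
\[
h_R\ge|V_RP|\ge\sigma_j(V_R)\ge\tfrac12 4^n\sigma_j(V_{R_1}).
\]
These cubes are disjoint, so their total measure is at most $2mK4^{-n}|R_1|$. Now fix $R_0\in\DD(Q)$. Summing over $n$, then over the maximal cubes $R_1$ of $\mathcal F_{jk}\cap\DD(R_0)$, and finally over $j$ and $k$, we get
\[
\sum_{R\in\DD(R_0)}b_V(R)|R|\le C|R_0|.
\]
Apply this to the maximal cubes with $\inf_RF>t$. It follows that the sum of $b_V(R)|R|$ over all cubes with $\inf_RF>t$ is at most $C|Q\cap\{F>t\}|$. Integration in $t$ gives \eqref{eq:carl}.

Assume \eqref{eq:growth}, fix $y\in\R^d$, and let $R,R'\in\mathcal F_{jk}$ satisfy $y\in7R\cap7R'$ and $\ell(R)\le\ell(R')$. Both cubes lie in a cube $R''\subset Q$ with $\ell(R'')\le8\ell(R')$. By \eqref{eq:growth} for $R\subset R''$ and Lemma \ref{lem:RH}(iii) for $R'\subset R''$,
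\[
\frac12\le\frac{s_j(R)}{s_j(R')}\le C\Big(\frac{\ell(R)}{\ell(R')}\Big)^{2-\gamma}.
\]
Thus all cubes $R\in\mathcal F_{jk}$ with $y\in7R$ have comparable sizes, and there are at most $C$ of them. Summing over $j$ and $k$ gives \eqref{eq:pointwise}.
\end{proof}

\section{The Schr\"odinger operator and its inverse}\label{sec:op}

Since $V$ need not be sectorial, we work with bounded weak solutions rather than with forms. For $\Omega\subset\R^d$ open, let
\[
X(\Omega)=L^\infty(\Omega,\C^m)\cap H^1_{\rm loc}(\Omega,\C^m).
\]
If $\uu\in X(\Omega)$, then $\nabla_a\uu=(\nabla-ia)\uu$ is locally square integrable. Hence the distributions
\[
\Delta_a\uu=(\nabla-ia)\cdot\nabla_a\uu,\qquad\HH_V\uu=-\Delta_a\uu+V\uu
\]
are well defined. If $\HH_V\uu=\f\in L^1_{\rm loc}$, then
\begin{equation}\label{eq:weak}
\int_\Omega\big(\langle\nabla_a\uu,\nabla_a\vv\rangle+\langle V\uu,\vv\rangle\big)dx=\int_\Omega\langle\f,\vv\rangle dx
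\end{equation}
for every compactly supported $\vv\in X(\Omega)$. Indeed, the mollifications of $\vv$ converge in $H^1$ and boundedly almost everywhere. Since $a$ is real, we also have
\begin{equation}\label{eq:product}
\nabla(u_j\overline{u_k})=(\nabla_au_j)\overline{u_k}+u_j\overline{\nabla_au_k}.
\end{equation}

We need the following version of Kato's inequality \cite{Kato}.

\begin{lemma}\label{lem:kato}
If $\uu\in X(\Omega)$ and $\HH_V\uu=\f\in L^1_{\rm loc}$, then, in the sense of distributions,
\[
\tfrac12\Delta|\uu|^2=|\nabla_a\uu|^2+\re\langle V\uu-\f,\uu\rangle,\qquad-\Delta|\uu|+\lambda_V|\uu|\le|\f|.
\]
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Omega)$. The identity follows from \eqref{eq:product} and the real part of \eqref{eq:weak} with $\vv=\varphi\uu$. Next, put $u_\delta=(|\uu|^2+\delta^2)^{1/2}$ for $\delta>0$. By \eqref{eq:product}, $u_\delta\nabla u_\delta=\re\sum_j\overline{u_j}\nabla_au_j$, so $|\nabla u_\delta|\le|\nabla_a\uu|$. For $\vv=\varphi\uu/u_\delta$ we find
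\[
\re\langle\nabla_a\uu,\nabla_a\vv\rangle=\nabla u_\delta\cdot\nabla\varphi+\frac{\varphi}{u_\delta}\big(|\nabla_a\uu|^2-|\nabla u_\delta|^2\big)\ge\nabla u_\delta\cdot\nabla\varphi.
\]
Hence $\int(-u_\delta\Delta\varphi+\lambda_V|\uu|^2u_\delta^{-1}\varphi)\,dx\le\int|\f|\varphi\,dx$, and we let $\delta\to0$.
\end{proof}

We call $\f$ \emph{admissible} for $V$ if $\f\in L^1(\R^d,\C^m)$ and $|\f|\le N\lambda_V$ for some constant $N>0$.

\begin{prop}\label{prop:inv}
Suppose that $\lambda_V\ge\mu$ for some constant $\mu>0$.
\begin{enumerate}[\rm(i)]
\item If $\uu\in X(\R^d)$ and $\HH_V\uu=\f\in L^1(\R^d,\C^m)$, then $|\uu|\le(\mu-\Delta)^{-1}|\f|$.
\item If $\f$ is admissible, with constant $N$, there is a unique $\uu\in X(\R^d)$ with $\HH_V\uu=\f$. This function, denoted by $\HH_V^{-1}\f$, satisfies $|\uu|\le N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:kato}, $(\mu-\Delta)|\uu|\le|\f|$. By truncation, this inequality can be tested with nonnegative Schwartz functions. It suffices to test it with $(\mu-\Delta)^{-1}\varphi$, where $0\le\varphi\in C_c^\infty(\R^d)$.

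(ii) Uniqueness follows from (i). Let $(V_n,\f_n)=(V,\f)$ where $|V|\le n$, and $(V_n,\f_n)=(\mu I,0)$ elsewhere. Then $\f_n\in L^1\cap L^\infty$ and $|\f_n|\le N\lambda_{V_n}$. Realize $-\Delta_a$ in $L^2$ through the form $\|\nabla_a\uu\|_2^2$ with its maximal domain. We use the diamagnetic inequality $|e^{t\Delta_a}\g|\le e^{t\Delta}|\g|$ for $\g\in L^2(\R^d,\C^m)$, see \cite{Simon} and \cite[Theorem 3.1]{ALLOR}. Since $|e^{-tV_n(x)}|\le e^{-t\lambda_{V_n}(x)}$, the Trotter product formula and the Laplace transform show that $\uu_n=(-\Delta_a+V_n)^{-1}\f_n$ satisfies
\[
|\uu_n|\le(-\Delta+\lambda_{V_n})^{-1}|\f_n|\le N.
\]
The last inequality is the scalar weak maximum principle. Testing the equation with $\uu_n$ gives $\|\nabla_a\uu_n\|_2^2\le N\|\f\|_1$. Along a subsequence, $\uu_n\to\uu$ weakly$^*$ in $L^\infty$ and $\nabla_a\uu_n\to\nabla_a\uu$ weakly in $L^2$. So $\uu\in X(\R^d)$ and $|\uu|\le N$. Since $V_n\to V$ in $L^1_{\rm loc}$ and $\f_n\to\f$ in $L^1$, the equation passes to the limit.
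\end{proof}

\section{Local estimates}\label{sec:loc}

The change of variables $x\mapsto x_0+\ell x$ replaces $a$ and $V$ by $\ell a(x_0+\ell\,\cdot)$ and $\ell^2V(x_0+\ell\,\cdot)$. It preserves $K$ and the numbers $s_j$, so we may normalize $\ell(Q)=1$ in the proofs.

We first show that solutions are small where all singular values are large. For positive scalar potentials this is deduced from the Fefferman--Phong inequality \cite{Shen,AB}. That route is not available here, because $\re\langle V\xi,\xi\rangle$ may be arbitrarily small.

\begin{lemma}\label{lem:decay}
Let $V\in\RH_q(Q,K)$ and $s_1(Q)\ge1$. If $\uu\in X(2Q)$ and $\HH_V\uu=0$ in $2Q$, then
\[
\sup_{\frac32Q}|\uu|\le Cs_1(Q)^{-2}\sup_{2Q}|\uu|.
\]
\end{lemma}

\begin{proof}
Let $\ell(Q)=1$ and $s=s_1(Q)$. We shall find $\theta=\theta(d,q,K)>0$ such that, for $\frac32\le t<t'\le2$,
\begin{equation}\label{eq:onestep}
\sup_{tQ}|\uu|^2\le Cs^{-\theta}\sup_{t'Q}|\uu|^2,
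\end{equation}
where constants may now depend on $t'-t$. Applying \eqref{eq:onestep} on $\lceil4/\theta\rceil$ consecutive intervals of equal length proves the lemma.

Assume $\sup_{t'Q}|\uu|=1$, and set $Q'=\frac{t+t'}2Q$, $S=\frac12(V+V^*)$ and $e=|\nabla_a\uu|^2+\langle S\uu,\uu\rangle$. By Lemma \ref{lem:kato}, $\Delta|\uu|^2=2e\ge0$. Testing with a cut-off function, and using the mean value inequality, we obtain
\begin{equation}\label{eq:energy}
\int_{Q'}e\,dx\le C,\qquad\sup_{tQ}|\uu|^2\le C\int_{Q'}|\uu|^2dx.
\end{equation}

Divide $Q'$ into $n^d$ congruent cubes $R$. Define matrix functions on $Q'$ by $A=(V_R)^{-1}$ on $R$, and $B=VA$. By Lemma \ref{lem:RH}(i), and by Lemma \ref{lem:RH}(iii) applied to $R\subset2Q$ and $Q\subset2Q$,
\[
B_R=I,\qquad\|B\|_{L^q(Q')}\le C,\qquad|A|\le\eps:=Cn^\kappa s^{-1}.
\]
Choose a smooth function $0\le\varphi\le1$, compactly supported in the union of the interiors of the cubes $R$, with $|\nabla\varphi|\le Cn^2$ and $|Q'\cap\{\varphi\ne1\}|\le C/n$. Since $A$ is constant on each $R$, we may take $\vv=\varphi A\uu$ in \eqref{eq:weak}. This gives
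\[
\bigg|\int_{Q'}\varphi\langle V\uu,A\uu\rangle dx\bigg|\le\eps\int_{Q'}\big(|\nabla_a\uu|^2+Cn^2|\nabla_a\uu|\big)dx\le Cn^2\eps.
\]
We have $\langle\uu,B\uu\rangle=2\langle S\uu,A\uu\rangle-\langle V\uu,A\uu\rangle$. Moreover, since $S\ge0$,
\[
|\langle S\uu,A\uu\rangle|^2\le\langle S\uu,\uu\rangle\re\langle B\uu,A\uu\rangle\le\eps\,e\,|B|.
\]
It follows that
\begin{equation}\label{eq:Buu}
\bigg|\int_{Q'}\varphi\langle B\uu,\uu\rangle dx\bigg|\le C(n^2\eps+\eps^{1/2}).
\end{equation}

Let $G$ be the matrix $(u_j\overline{u_k})_{j,k}$, so that $\langle B\uu,\uu\rangle=\tr(BG)$, and let $\widetilde G=G_R$ on each $R$. By \eqref{eq:product}, \eqref{eq:energy} and Poincar\'e's inequality, $\|G-\widetilde G\|_{L^1(Q')}\le C/n$. As $|G|\le1$, we get $\|G-\widetilde G\|_{L^{q'}(Q')}\le Cn^{-1/q'}$. Using $B_R=I$, H\"older's inequality and \eqref{eq:Buu}, we conclude that
\begin{align*}
\int_{Q'}|\uu|^2dx&=\int_{Q'}\tr(B\widetilde G)\,dx\\
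&=\int_{Q'}\Big(\tr\big(B(\widetilde G-G)\big)+(1-\varphi)\langle B\uu,\uu\rangle+\varphi\langle B\uu,\uu\rangle\Big)dx\\
&\le C\big(n^{-1/q'}+n^2\eps+\eps^{1/2}\big).
\end{align*}
Take $n=\lfloor s^{1/(2\kappa+4)}\rfloor$. Then $\eps\le n^2\eps\le Cs^{-1/2}$, and \eqref{eq:onestep} follows from \eqref{eq:energy} with $\theta=1/((2\kappa+4)q')$.
\end{proof}

The next lemma allows us to reduce the number of equations without leaving the class $\RH_q$.

\begin{lemma}\label{lem:alg}
Let $A$ be an accretive matrix, $P$ an orthogonal projection and $t\ge|AP|$. On $E=\ker P$ define $\widetilde A\xi=(I-P)A\xi+t\xi$. Then
\[
|A\xi|\le3|\widetilde A\xi|,\qquad t|\xi|\le|\widetilde A\xi|,\qquad\xi\in E.
\]
\end{lemma}

\begin{proof}
Let $\xi\in E$, $y=|(I-P)A\xi|$ and $S=\frac12(A+A^*)$. The operator $(I-P)A$ is accretive on $E$, so $y^2+t^2|\xi|^2\le|\widetilde A\xi|^2$ by \eqref{eq:shift}. If $\eta$ is a unit vector in the range of $P$, then $\langle S\eta,\eta\rangle\le t$, while $\langle S\xi,\xi\rangle\le y|\xi|$. Hence
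\[
|\langle A\xi,\eta\rangle|=|2\langle S\xi,\eta\rangle-\langle\xi,A\eta\rangle|\le2(yt|\xi|)^{1/2}+t|\xi|\le y+2t|\xi|.
\]
Therefore $|A\xi|\le y+|PA\xi|\le2(y+t|\xi|)\le2\sqrt2|\widetilde A\xi|$.
\end{proof}

We come to the central estimate of the paper.

\begin{prop}\label{prop:local}
Let $d\ge3$. For all $m\ge1$, $q\in(1,\infty)$ and $K\ge1$ there is $C=C(d,m,q,K)$ such that the following holds for every cube $Q$ and every $V\in\RH_q(Q,K)$.
\begin{enumerate}
\item[$({\rm A}_m)$] If $\uu\in X(2Q)$ and $\HH_V\uu=0$ in $2Q$, then
\[
(\av_Q|V\uu|^q)^{1/q}\le C\,b_V(Q)\,\ell(Q)^{-2}\sup_{2Q}|\uu|.
\]
\item[$({\rm B}_m)$] If $\f$ is admissible and vanishes outside $3Q$, then
\[
\|V\HH_V^{-1}\f\|_{L^q(Q)}\le C\|\f\|_q.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $m$, each assertion being understood for all $q$ and $K$. Step 1 shows that $({\rm A}_m)$ implies $({\rm B}_m)$. Steps 2 and 3 deduce $({\rm A}_m)$ from $({\rm A}_k)$ and $({\rm B}_k)$ for $1\le k<m$, and need no inductive assumption when $m=1$. Let $r>q$ and $K'$ be given by Lemma \ref{lem:RH}(ii).

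{\em Step 1.} Assume $({\rm A}_m)$, let $\f$ be as in $({\rm B}_m)$, and put $\uu=\HH_V^{-1}\f$. We decompose $\f$ along dilated dyadic cubes, as is customary in sparse domination (cf.\ \cite{Lerner}). For $R\in\DD(Q)\setminus\{Q\}$ with dyadic parent $\widehat R$, we have $3R\subset3\widehat R\subset7R$. Set
\[
\uu^R=\HH_V^{-1}(\f\chi_{3\widehat R\setminus3R}).
\]
Since $d\ge3$, the kernel of $(\mu-\Delta)^{-1}$ is at most $C|x-y|^{2-d}$ for every $\mu>0$. So Proposition \ref{prop:inv}(i) gives $\sup_{2R}|\uu^R|\le C\ell(R)^2\av_{7R}|\f|$. As $\HH_V\uu^R=0$ in $2R$ and $V\in\RH_r(R,K')$, assertion $({\rm A}_m)$ yields
\[
(\av_R|V\uu^R|^r)^{1/r}\le Cb_V(R)\av_{7R}|\f|.
\]
For almost every $x\in Q$, if $R_n\in\DD(Q)$ is the cube of generation $n$ containing $x$, then
\[
\bigg|\uu(x)-\sum_{k=1}^n\uu^{R_k}(x)\bigg|=|\HH_V^{-1}(\f\chi_{3R_n})(x)|\le C\ell(R_n)^2M|\f|(x)\longrightarrow0.
\]
Thus $|V\uu|\le\sum_R\chi_R|V\uu^R|$ almost everywhere in $Q$. By H\"older's inequality, for every $g\ge0$,
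\begin{equation}\label{eq:form}
\int_Q|V\uu|g\,dx\le C\sum_{R\in\DD(Q)}b_V(R)|R|\,(\av_{7R}|\f|)(\av_Rg^{r'})^{1/r'}.
\end{equation}
By \eqref{eq:carl}, the right-hand side is at most $C\int M|\f|\,(M(g^{r'}))^{1/r'}dx$. Since $r'<q'$, the maximal theorem bounds this by $C\|\f\|_q\|g\|_{q'}$, and $({\rm B}_m)$ follows by duality.

{\em Step 2.} We prove $({\rm A}_m)$ when $s_1(Q)\le1$. Normalize $\ell(Q)=1$ and $\sup_{2Q}|\uu|=1$. Let $j$ be the largest index with $\alpha:=\sigma_j(V_Q)\le1$. If $j=m$, then $\|V\uu\|_{L^q(Q)}\le mK\alpha\le Cb_V(Q)$ by Lemma \ref{lem:RH}(i), and we are done.

Let $j<m$ and $\beta=\sigma_{j+1}(V_Q)>1$, so that $\alpha+\beta^{-1}\le b_V(Q)$. Let $P$ be the spectral projection of $V_Q^*V_Q$ for the interval $[0,1]$, and $E=\ker P$, which we identify with $\C^{m-j}$. Then $|V_QP|=\alpha$, and $|V_Q\xi|\ge\beta|\xi|$ for $\xi\in E$. Define
\[
w=\big(M(\chi_{3Q}|VP|^r)\big)^{1/r}.
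\]
For $h\in L^1(\R^d)$, $0<\delta<1$ and any cube $R$, Kolmogorov's inequality and the theorem of Coifman and Rochberg \cite{CR} state, respectively, that
\[
\av_R(Mh)^\delta\le C_{d,\delta}(\|h\|_1/|R|)^\delta,\qquad\av_R(Mh)^\delta\le C_{d,\delta}\operatorname*{ess\,inf}_R(Mh)^\delta.
\]
We use them with $\delta=q/r$. Since $\|VP\|_{L^r(3Q)}\le C|V_{3Q}P|\le C\alpha$ by Lemma \ref{lem:RH}, we obtain
\begin{equation}\label{eq:w}
|VP|\le w\ \text{ a.e.\ in }3Q,\qquad\|w\|_{L^q(3Q)}\le C\alpha,\qquad(\av_Rw^q)^{1/q}\le Cw_R.
\end{equation}

Consider the potential $W$ acting on $E$ by
\[
W(x)\xi=(I-P)V(x)\xi+w(x)\xi.
\]
It is locally integrable and $\lambda_W\ge\lambda_V+w$. For a cube $R\subset3Q$ we have $|V_RP|\le w_R$, so Lemma \ref{lem:alg} applies with $A=V_R$, $t=w_R$ and $\widetilde A=W_R$. Together with \eqref{eq:RH} and \eqref{eq:w}, it gives
\[
(\av_R|W\xi|^q)^{1/q}\le K|V_R\xi|+Cw_R|\xi|\le C|W_R\xi|,\qquad\xi\in E.
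\]
Hence $W\in\RH_q(Q,C)$. The same lemma gives $\sigma_1(W_Q)\ge\beta/3$, and so $b_W(Q)\le3m/\beta$.

The constant matrix $P$ commutes with $\Delta_a$. Therefore $\vv=(I-P)\uu$ solves $\HH_W\vv=\g$ in $2Q$, where
\[
\g=\big(w\vv-(I-P)VP\uu\big)\chi_{2Q},\qquad|\g|\le2w\chi_{2Q}\le2\lambda_W.
\]
By Proposition \ref{prop:inv}(ii), $\zz=\HH_W^{-1}\g$ is well defined and $|\zz|\le2$. We apply $({\rm B}_{m-j})$ to $\g$, and $({\rm A}_{m-j})$ to $\vv-\zz$, which solves the homogeneous equation in $2Q$ and is bounded by $3$. This gives
\[
\|W\zz\|_{L^q(Q)}\le C\alpha,\qquad\|W(\vv-\zz)\|_{L^q(Q)}\le C\beta^{-1}.
\]
Finally, Lemma \ref{lem:alg} with $A=V(x)$ and $t=w(x)$ shows that $|V\uu|\le|VP\uu|+|V\vv|\le w+3|W\vv|$ almost everywhere in $Q$. Hence $\|V\uu\|_{L^q(Q)}\le C(\alpha+\beta^{-1})\le Cb_V(Q)$.

{\em Step 3.} We prove $({\rm A}_m)$ when $s:=s_1(Q)>1$, with the same normalization. Choose a unit vector $\xi$ with $|V_Q\xi|=s$ and put $h=|V\xi|$. Then $\|h\|_{L^q(Q)}\le Ks$, and $s_1(R)\le\ell(R)^2h_R$ for every cube $R$. By the Lebesgue differentiation theorem, the maximal cubes $R\in\DD(Q)$ with $s_1(R)\le1$ cover $Q$ up to a null set. Each of them is a proper subcube, so $2R\subset\frac32Q$. By maximality and Lemma \ref{lem:RH}(iii),
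\[
1<s_1(\widehat R)\le Cs_1(R)\le C\ell(R)^2h_R.
\]
Step 2, applied on $R$, and Lemma \ref{lem:decay}, applied on $Q$, now give
\[
\int_R|V\uu|^qdx\le C|R|\ell(R)^{-2q}\sup_{\frac32Q}|\uu|^q\le Cs^{-2q}|R|(h_R)^q\le Cs^{-2q}\int_Rh^qdx.
\]
Summing over $R$, we obtain $\|V\uu\|_{L^q(Q)}\le Cs^{-1}\le Cb_V(Q)$.
\end{proof}

\section{The \texorpdfstring{$L^p$}{Lp} estimates}\label{sec:Lp}

We can now prove the main result, in every dimension $d\ge1$.

\begin{theo}\label{thm:main}
Assume Hypotheses $\ref{hyp1}$ and $\ref{hyp2}$. There exists $r>q$, depending only on $d,q,K$, with the following property. Suppose that
\begin{equation}\label{eq:range}
1<p\le r,\qquad\text{or}\qquad p=1\ \text{ and }\ q\ge d/2.
\end{equation}
Let $\mu>0$, $\mu\ge\omega$, $\f\in L^1\cap L^\infty(\R^d,\C^m)$ and $\uu=\HH_{V+\mu}^{-1}\f$. Then
\begin{equation}\label{eq:main}
\|\Delta_a\uu\|_p+\|V\uu\|_p+\mu\|\uu\|_p\le C_p\|\f\|_p,
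\end{equation}
where $C_p$ depends only on $d,m,q,K,p$. Moreover, with no restriction on $q$,
\begin{equation}\label{eq:weaktype}
|\{|\Delta_a\uu|+|V\uu|>t\}|\le Ct^{-1}\|\f\|_1,\qquad t>0.
\end{equation}
\end{theo}

\begin{proof}
Put $U=V+\mu$. By \eqref{eq:shift}, $|V\uu|$ and $\mu|\uu|$ are at most $|U\uu|$, and $|\Delta_a\uu|\le|U\uu|+|\f|$. So it suffices to estimate $U\uu$. By \eqref{eq:shiftRH} and Lemma \ref{lem:RH}(ii), there are $r>q$ and $K'$ such that $U\in\RH_r(Q,K')$ for every cube of side $(9\mu)^{-1/2}$. If $q\ge d/2$, then by Lemma \ref{lem:RH}(iii) $U$ also satisfies \eqref{eq:growth} on these cubes, with $\gamma=d/r<2$ and $K_1=K'$. Apart from $\lambda_U\ge\mu$, Steps 1 and 2 use only these two properties.

{\em Step 1.} Let $d\ge3$ and $1<p\le r$. Tile $\R^d$ with cubes $Q$ of side $(9\mu)^{-1/2}$. For a fixed tile, write $\uu=\uu'+\uu''$, where $\f'=\f\chi_{3Q}$ and $\uu'=\HH_U^{-1}\f'$. Since $U\in\RH_p(Q,K')$, assertion $({\rm B}_m)$ gives
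\begin{equation}\label{eq:near}
\|U\uu'\|_{L^p(Q)}\le C_p\|\f\|_{L^p(3Q)}.
\end{equation}
Let $F=\mu(\mu-\Delta)^{-1}|\f|$. By Proposition \ref{prop:inv}(i), $\mu|\uu''|\le F$. Moreover, $\HH_U\uu''=0$ in $3Q$, so $|\uu''|$ is subharmonic there by Lemma \ref{lem:kato}. Thus $({\rm A}_m)$ gives
\[
(\av_Q|U\uu''|^r)^{1/r}\le C\mu\sup_{2Q}|\uu''|\le C\av_{3Q}F,
\]
and therefore
\begin{equation}\label{eq:far}
\|U\uu''\|_{L^p(Q)}\le C\|F\|_{L^p(3Q)},\qquad1\le p\le r.
\end{equation}
We sum the $p$-th powers of \eqref{eq:near} and \eqref{eq:far} over the tiles. Since $\|F\|_p\le\|\f\|_p$, this proves \eqref{eq:main}.

{\em Step 2.} Let $d\ge3$ and $p=1$. In view of \eqref{eq:far}, only $\uu'$ has to be considered. Estimate \eqref{eq:form} holds for $U$, $\uu'$ and $\f'$, since its proof requires only that $U\in\RH_r(Q,K')$. If \eqref{eq:growth} holds, we take $g=1$ and use \eqref{eq:pointwise} to get
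\[
\|U\uu'\|_{L^1(Q)}\le C\int_{\R^d}|\f'|\sum_{R\in\DD(Q)}b_U(R)\chi_{7R}\,dx\le C\|\f'\|_1.
\]
Summing over the tiles gives \eqref{eq:main} for $p=1$.

For the weak type estimate, take $g=\chi_\Omega$ in \eqref{eq:form}, where
\[
\Omega=\{x\in Q:|U\uu'|>t,\ M|\f'|\le t\}.
\]
Only cubes which meet $\Omega$ contribute, and for them $\av_{7R}|\f'|\le\inf_R\min\{M|\f'|,t\}$. By \eqref{eq:carl} and the weak and strong maximal theorems,
\[
t|\Omega|\le C\|\min\{M|\f'|,t\}\|_q\,|\Omega|^{1/q'}\le C(t^{q-1}\|\f'\|_1)^{1/q}|\Omega|^{1/q'}.
\]
Hence $|\Omega|\le Ct^{-1}\|\f'\|_1$. The set $\{M|\f'|>t\}$ obeys the same bound. Summing over the tiles, and using \eqref{eq:far} with $p=1$, we obtain \eqref{eq:weaktype}.

{\em Step 3.} Let $d\le2$. We regard $U$ as a function of $(x,y)\in\R^d\times\R^2$ which does not depend on $y$, and take $(a(x),0)$ as magnetic potential. Means over a cube of $\R^{d+2}$ are then means over its projection on $\R^d$. So the two properties listed at the beginning persist, with the same $r$, $K'$ and $\gamma=d/r$, and Steps 1 and 2 apply in $\R^{d+2}$.

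Fix $\psi\in C_c^\infty(\R^2)$ equal to $1$ on the unit square, and let $\psi_n(y)=\psi(y/n)$. By Proposition \ref{prop:inv}, $\uu\in L^1\cap L^\infty$. The function $\uu(x)\psi_n(y)$ belongs to $X(\R^{d+2})$ and solves the equation with right-hand side $\f\psi_n-\uu\Delta\psi_n\in L^1\cap L^\infty$. Consequently,
\begin{align*}
\|U\uu\|_p\|\psi\|_p&\le C_p\big(\|\f\|_p\|\psi\|_p+n^{-2}\|\uu\|_p\|\Delta\psi\|_p\big),\\
t|\{|U\uu|>t\}|&\le C\big(\|\f\|_1\|\psi\|_1+n^{-2}\|\uu\|_1\|\Delta\psi\|_1\big).
\end{align*}
Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{theo}\label{thm:apriori}
Assume Hypotheses $\ref{hyp1}$ and $\ref{hyp2}$, and let $p$ satisfy \eqref{eq:range}. Then
\begin{equation}\label{eq:apriori}
\|\Delta_a\uu\|_p+\|V\uu\|_p\le C_p\big(\|\Delta_a\uu-V\uu\|_p+\omega\|\uu\|_p\big)
\end{equation}
for every compactly supported $\uu\in X(\R^d)$ with $\Delta_a\uu\in L^p(\R^d,\C^m)$. In particular, \eqref{eq:intro} holds if $\omega=0$.
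\end{theo}

\begin{proof}
Let $\mu>\omega$ and $\f=\HH_{V+\mu}\uu$. Since $V\in L^r_{\rm loc}$, we have $\f\in L^1\cap L^p$. Put $\f_n=\f\chi_{\{|\f|\le n\}}$ and $\uu_n=\HH_{V+\mu}^{-1}\f_n$. By Proposition \ref{prop:inv}(i), $\mu\|\uu-\uu_n\|_1\le\|\f-\f_n\|_1\to0$. Passing to an almost everywhere convergent subsequence, we deduce from \eqref{eq:main} and Fatou's lemma that
\[
\|V\uu\|_p\le C_p\|\f\|_p\le C_p(\|\HH_V\uu\|_p+\mu\|\uu\|_p).
\]
We let $\mu\downarrow\omega$ and use $\Delta_a\uu=V\uu-\HH_V\uu$.
\end{proof}

\begin{rem}
Suppose also that $V$ is real and symmetric, and let $\bm A_p$ be the $L^p$-realization of $-\Delta_a+V$ constructed by forms in \cite{ALLOR}. For $\f\in L^1\cap L^\infty$, the function $(\mu+\bm A_p)^{-1}\f$ is a weak solution, and it is bounded by \cite[Theorem 3.1]{ALLOR}. So it equals $\HH_{V+\mu}^{-1}\f$. By the density of $L^1\cap L^\infty$ in $L^p$ and Fatou's lemma, \eqref{eq:apriori} holds on the whole of $D(\bm A_p)$, with $\Delta_a\uu$ understood as $V\uu-\bm A_p\uu$.
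\end{rem}

\section{Generation results}\label{sec:gen}

From now on $a=0$.

\begin{theo}\label{thm:gen}
Assume Hypotheses $\ref{hyp1}$ and $\ref{hyp2}$, and let $p$ satisfy \eqref{eq:range}. The operator $L_p=\Delta-V$ with domain
\[
D(L_p)=\{\uu\in L^p(\R^d,\C^m):\Delta\uu,\ V\uu\in L^p(\R^d,\C^m)\}
\]
generates a strongly continuous contraction semigroup, and $D(L_p)$ equals
\[
D_{\max}=\{\uu\in L^p:V\uu\in L^1_{\rm loc},\ \Delta\uu-V\uu\in L^p\}.
\]
If $p>1$, then $D(L_p)=\{\uu\in W^{2,p}:V\uu\in L^p\}$. If $p>1$ and there is $N\ge0$ such that $|\im\langle V\xi,\xi\rangle|\le N\re\langle V\xi,\xi\rangle$ almost everywhere for all $\xi$, the semigroup is analytic.
\end{theo}

\begin{proof}
The domain contains $C_c^\infty(\R^d,\C^m)$, so it is dense. For $\mu>\omega$, estimate \eqref{eq:main} and the density of $L^1\cap L^\infty$ in $L^p$ show that $\mu-L_p$ is onto.

By \cite[Lemma 5.1]{ALLR}, applied in $\R^{2m}$, we have $\Delta|\uu|\ge\chi_{\{\uu\ne0\}}|\uu|^{-1}\re\langle\Delta\uu,\uu\rangle$ whenever $\uu,\Delta\uu\in L^1_{\rm loc}$. So for $\uu\in D_{\max}$ and every $\mu>0$ we get $(\mu-\Delta)|\uu|\le|(\mu-\Delta+V)\uu|$. As in Proposition \ref{prop:inv}(i), this implies
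\[
\mu\|\uu\|_p\le\|(\mu-\Delta+V)\uu\|_p.
\]
Thus $L_p$ is dissipative, and the Lumer--Phillips theorem applies. For $\mu>\omega$, the map $\mu-\Delta+V$ is injective on $D_{\max}$ and sends its subspace $D(L_p)$ onto $L^p$. Hence the two spaces coincide.

For $p>1$, the description through $W^{2,p}$ follows from the Calder\'on--Zygmund inequality. Finally, we recall that
\[
\bigg|\im\int_{\R^d}\langle\Delta\uu,\uu\rangle|\uu|^{p-2}dx\bigg|\le-c_p\re\int_{\R^d}\langle\Delta\uu,\uu\rangle|\uu|^{p-2}dx
\]
for test functions (see the proof of \cite[Theorem 7.2]{ALLR}), and hence for $\uu\in W^{2,p}$. Under the last assumption the same inequality holds for $-V$, with constant $N$. So the numerical range of $-L_p$ lies in a sector of half-angle less than $\pi/2$, and the semigroup is analytic.
\end{proof}

\section{Examples}\label{sec:ex}

The first three examples describe potentials to which the theorems apply.

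\begin{exa}
Let $V$ be accretive and satisfy \eqref{eq:comp}. Then $|V_Q\xi|\ge(\lambda_V)_Q|\xi|$, while $(\av_Q|V\xi|^q)^{1/q}\le C(\lambda_V)_Q|\xi|$. So Hypothesis \ref{hyp2} holds with $\omega=0$. This covers the potentials in the $L^p$ theorems of \cite{ALLR,ALLOR}.
\end{exa}

\begin{exa}\label{ex:sums}
Let $V=\sum_{k=1}^Nw_kA_k$, where $w_k\in B_q$ and the $A_k$ are constant nonnegative Hermitian matrices. We claim that Hypothesis \ref{hyp2} holds with $\omega=0$.

By the spectral theorem, we may assume that $A_k=\eta_k\eta_k^*$ with $\eta_k\in\C^m$. Restricting to their span, we may also assume that the $\eta_k$ span $\C^m$. There is a constant $C$, depending only on these vectors, such that
\begin{equation}\label{eq:stewart}
\sum_{k=1}^Nt_k|\langle\xi,\eta_k\rangle|\le C\bigg|\sum_{k=1}^Nt_kA_k\xi\bigg|,\qquad t_1,\dots,t_N>0,\ \xi\in\C^m.
\end{equation}
This is a known bound for weighted least squares problems \cite{Stewart,BT}, whose proof we recall. Let $Y$ be the matrix with columns $\eta_k$, let $T=\operatorname{diag}(t_k)$, and normalize $\xi\ne0$ so that $y=YTY^*\xi$ is a unit vector. Fix $k$, and obtain $Y'$ from $Y$ by adding $y$ to the $k$-th column. Then $Y'TY^*=YTY^*+t_ky\eta_k^*$, and the Cauchy--Binet formula gives
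\[
1+t_k\langle\xi,\eta_k\rangle=\frac{\det(Y'TY^*)}{\det(YTY^*)}=\frac{\sum_Jt_J\det Y'_J\,\overline{\det Y_J}}{\sum_Jt_J|\det Y_J|^2}.
\]
Here $J$ runs over the sets of $m$ columns and $t_J=\prod_{i\in J}t_i$. The modulus of the quotient is at most $\max\{|\det Y_J'|/|\det Y_J|:\det Y_J\ne0\}$, which proves \eqref{eq:stewart}.

Taking $t_k=(w_k)_Q$, we obtain the claim:
\[
(\av_Q|V\xi|^q)^{1/q}\le C\sum_k(w_k)_Q|\langle\xi,\eta_k\rangle|\le C|V_Q\xi|.
\]
For instance, \eqref{eq:intro} holds for
\[
V=\begin{pmatrix}w_1+w_3&-w_3\\-w_3&w_2+w_3\end{pmatrix}
\]
with no relation between $w_1,w_2,w_3\in B_q$, whereas \eqref{eq:comp} forces $w_3\le C(w_1+w_2)$. One may take $w_1=|x|^{-\alpha}$ with $0<\alpha<d/q$, $w_2=|x|^2$ and $w_3=x_1^4$. The theorems also apply to $zV$ for $\re z\ge0$, and in particular to the skew-Hermitian potential $iV$.
\end{exa}

\begin{exa}\label{ex:lip}
Let $V$ be accretive and locally Lipschitz continuous, with
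\[
|(\partial_jV)(I+V)^{-1}|\le L,\qquad j=1,\dots,d.
\]
This holds under the assumptions of \cite{KLMR}, because $A^\alpha(I+A)^{-1}$ is bounded uniformly over accretive matrices $A$ for fixed $\alpha\in[0,1]$. Put $U=I+V$. Gronwall's lemma gives
\[
|U(x)\xi-U(y)\xi|\le\big(e^{\sqrt dL|x-y|}-1\big)|U(y)\xi|.
\]
Hence there is $\rho=\rho(d,L)>0$ such that $|U_Q\xi-U(y)\xi|\le\frac12|U(y)\xi|$ whenever $y\in Q$ and $\ell(Q)\le\rho$. For these cubes,
\[
\sup_Q|V\xi|\le\sup_Q|U\xi|\le2(|V_Q\xi|+|\xi|).
\]
So Hypothesis \ref{hyp2} holds for every $q$, with $\omega=\max\{1,\rho^{-2}\}$, and Theorem \ref{thm:gen} applies for all $p\in[1,\infty)$.
\end{exa}

The next example shows that $|V\xi|$ cannot be replaced by $\langle V\xi,\xi\rangle$ in the reverse H\"older condition.

\begin{exa}\label{ex:forms}
Let $d\ge1$, write $t=x_1$, and set
\[
V(x)=\begin{pmatrix}1&-h(t)\\-h(t)&1+t^2\end{pmatrix},\qquad h(t)=\frac{|t|}4\Big(1+\cos\frac{t^2}2\Big).
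\]
Since $0\le h\le|t|/2$, we have $\frac12D\le V\le\frac32D$ as forms, where $D=\operatorname{diag}(1,1+t^2)$. Thus $\frac12\le\lambda_V\le1$, and $\sup_Q\langle V\xi,\xi\rangle\le C\langle V_Q\xi,\xi\rangle$ for all $Q$ and $\xi$.

Fix $0\ne\varphi\in C_c^\infty(\R^d)$. For large $n$, let $\varphi_n(x)=\varphi(x_1-n,x_2,\dots,x_d)$ and
\[
\uu_n=\varphi_n\cdot(1,k(t)),\qquad k(t)=\frac1{8t}\Big(2+\cos\frac{t^2}2\Big).
\]
As $t\to\infty$ we have $k'=O(1)$ and $hk=O(1)$, while both $k''$ and $(1+t^2)k-h$ equal $-\frac t8\cos\frac{t^2}2+O(1)$. Hence $\Delta\uu_n$ and $V\uu_n$ are both of the form
\[
\Big(0,-\frac t8\varphi_n\cos\frac{t^2}2\Big)+O(1)
\]
on the support of $\varphi_n$. For every $p\in[1,\infty]$, the norms $\|\uu_n\|_p$ and $\|\Delta\uu_n-V\uu_n\|_p$ therefore stay bounded, while $\|V\uu_n\|_p\to\infty$. So \eqref{eq:apriori} fails for every $p$ and every $\omega$.
\end{exa}

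Finally, we show that the condition $q\ge d/2$ in \eqref{eq:range} is sharp. It is a restriction only when $d\ge3$.

\begin{exa}\label{ex:L1}
Let $d\ge3$ and $m=2$. We construct a bounded, real symmetric, positive definite potential with nonpositive off-diagonal entries which satisfies \eqref{eq:introRH} for every $q\in(1,d/2)$, but for which \eqref{eq:intro} fails with $p=1$.

For $t\ge1$, let $\theta(t)=\frac\pi4(1+\sin\log t)\in[0,\frac\pi2]$, and consider the column vectors $\eta=(\cos\theta,\sin\theta)$ and $\zeta=(-\sin\theta,\cos\theta)$. With $t_0\ge1$ to be chosen, set
\[
\Lambda(t)=t^{-5/4}\eta\eta^*+t^{-1/2}\zeta\zeta^*,\qquad\rho(x)=\max\{|x|,e^{t_0}\},\qquad V=\rho^{-2}\Lambda(\log\rho).
\]
The off-diagonal entry of $\Lambda$ is $(t^{-5/4}-t^{-1/2})\sin\theta\cos\theta\le0$. Since $|\Lambda'|\le Ct^{-3/2}$, we have $|\Lambda'\Lambda^{-1}|\le C_0t^{-1/4}$ with an absolute constant $C_0$.

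Let us check \eqref{eq:introRH}. Given $Q$, put $\rho_*=\sup_Q\rho$, $V_*=\rho_*^{-2}\Lambda(\log\rho_*)$ and $y=\rho_*/\rho$. On $Q$ we have $1\le y(x)\le|x|^{-1}\sup_{x'\in Q}|x'|$, so that $\av_Qy^\gamma\le C(d,\gamma)$ for $0<\gamma<d$. By Gronwall's lemma,
\[
V=y^2(I+Z)V_*\ \text{ on }Q,\qquad1+|Z|\le\exp\bigg(C_0\int_{\log\rho}^{\log\rho_*}t^{-1/4}dt\bigg).
\]
If $\delta=C_0t_0^{-1/4}\le\frac12$, then $|Z|\le y^\delta-1\le2\delta y^{1/2}$. Since $\frac52<d$, we can fix $t_0$, depending only on $d$, so that $\av_Q(y^2|Z|)\le\frac12$ for all $Q$. Then $|V_Q\xi|\ge\frac12|V_*\xi|$. On the other hand, $1+|Z|\le C_\eps y^\eps$ for every $\eps>0$, because $t^{-1/4}\to0$. Choosing $\eps$ with $(2+\eps)q<d$, we get $(\av_Q|V\xi|^q)^{1/q}\le C|V_*\xi|\le2C|V_Q\xi|$, as required.

Now let $\nu=d-2$. If $\uu(x)=|x|^{2-d}\vv(\log|x|)$ with $\vv\in C_c^\infty((t_0,\infty),\R^2)$, polar coordinates give
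\[
\|V\uu\|_1=c_d\int|\Lambda\vv|\,dt,\qquad\|\Delta\uu-V\uu\|_1=c_d\int|-\vv''+\nu\vv'+\Lambda\vv|\,dt.
\]
Consider the bounded function $\g=\eta+k\zeta$, where $k=-\nu t^{1/2}\theta'$. We have $\theta'=O(t^{-1})$, $k=O(t^{-1/2})$, $k'=O(t^{-3/2})$ and $\g''=O(t^{-2})$. Moreover,
\[
\Lambda\g=t^{-5/4}\eta-\nu\theta'\zeta,\qquad\g'=\theta'\zeta+k'\zeta-k\theta'\eta.
\]
Hence $-\g''+\nu\g'+\Lambda\g=O(t^{-5/4})$ is integrable on $(t_0,\infty)$, whereas $|\Lambda\g|\ge\nu|\theta'|$ is not. Take $\vv_n=\psi_n\g$, where $\psi_n\in C_c^\infty((t_0,n+1))$ equals $1$ on $[t_0+1,n]$ and is bounded in $C^2$ uniformly in $n$. For the corresponding functions $\uu_n\in C_c^\infty(\R^d,\R^2)$, the norms $\|\Delta\uu_n-V\uu_n\|_1$ are bounded and $\|V\uu_n\|_1\to\infty$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{ALLOR} D. Addona, V. Leone, L. Lorenzi, E.M. Ouhabaz, A. Rhandi, \emph{Maximal inequalities and Riesz transforms for vector-valued magnetic Schr\"odinger operators}, arXiv:2605.19438 (2026).

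\bibitem{ALLR} D. Addona, V. Leone, L. Lorenzi, A. Rhandi, \emph{$L^p$ maximal regularity for vector-valued Schr\"odinger operators}, arXiv:2401.00479 (2024).

\bibitem{ALMR} L. Angiuli, L. Lorenzi, E.M. Mangino, A. Rhandi, \emph{Generation results for vector-valued elliptic operators with unbounded coefficients in $L^p$ spaces}, arXiv:2101.01738 (2021).

\bibitem{AB} P. Auscher, B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

\bibitem{BT} A. Ben-Tal, M. Teboulle, \emph{A geometric property of the least squares solution of linear equations}, Linear Algebra Appl. \textbf{139} (1990), 165--170.

\bibitem{CR} R.R. Coifman, R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

\bibitem{DI} B. Davey, J. Isralowitz, \emph{Exponential decay estimates for fundamental matrices of generalized Schr\"odinger systems}, arXiv:2207.05790 (2022).

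\bibitem{Geh} F.W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{KLMR} M. Kunze, L. Lorenzi, A. Maichine, A. Rhandi, \emph{$L^p$-theory for Schr\"odinger systems}, arXiv:1705.03333 (2017).

\bibitem{Lerner} A.K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{Ouh} E.M. Ouhabaz, \emph{$\mathcal R$-boundedness of Riesz transforms and spectral multipliers of Schr\"odinger operators}, arXiv:2610.19463 (2026).

\bibitem{Shen} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

\bibitem{Simon} B. Simon, \emph{Maximal and minimal Schr\"odinger forms}, J. Operator Theory \textbf{1} (1979), 37--47.

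\bibitem{Stewart} G.W. Stewart, \emph{On scaled projections and pseudoinverses}, Linear Algebra Appl. \textbf{112} (1989), 189--193.

\end{thebibliography}

\end{document}
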